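# BRST Complex of Higher-Rank Supersymmetric Models and Exactness of the Stress-Energy Tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the BRST complex conjectured by Kawai, Uchino and Yang for the twisted higher-rank supersymmetric model, for every simple Lie algebra and every positive integer level. Its arrows are integrals of supercurrents over explicit compact contours, and its cohomology is spanned by the chiral primary fields. The same construction realizes every arrow of the two-sided Wakimoto resolution of an integrable module as a screening integral. We then prove, in the same generality, the formula of Eguchi, Hosono and Yang for the twisted stress-energy tensor and compute its constant. Finally we give an explicit BRST primitive for every closed NS field of nonzero weight, including the $\mathcal W$ currents.

## 1. Introduction

The higher-rank supersymmetric model of a simple Lie algebra $\mathfrak g$ at level $k$ is a system of parafermions and free bosons with one supercurrent $G^\alpha$ for each root. For $su(2)$ it is the $N=2$ minimal model. Kawai, Uchino and Yang [1] argued that its twist is a topological theory. Their argument depends on a formula for the twisted stress-energy tensor proposed by Eguchi, Hosono and Yang [2],

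$$\hat T(z)\ \propto\ \oint (G^{\alpha_1})^{a_1}\cdots(G^{\alpha_n})^{a_n}\,G^{-\theta}(z),\tag{1.1}$$

where $\theta=\sum a_i\alpha_i$ is the highest root.

In [1] this was checked for $A_n$ at all levels and for $B_n$, $D_n$, $G_2$ at level one, without fixing the contour or the constant. Three problems were left open. One is to prove (1.1) in general. Another is to construct a BRST complex, indexed by the affine Weyl group, in which the right side of (1.1) is a coboundary and the chiral primary fields are nontrivial cocycles. The third is the exactness of the $\mathcal W$ currents, which was tested only for $su(3)$ at level one.

In rank one, complexes of this kind go back to Felder and to Bernard and Felder [3], and suitable contours to Tsuchiya and Kanie [4]. In higher rank, Bouwknegt, McCarthy and Pilch [5] proposed complexes of screening integrals for current algebras and cosets, and conjectured that they are resolutions. Screening complexes are well understood at generic level [6]. At integer level, Feigin and Frenkel [7] proved that a resolution by Wakimoto modules exists, and Arakawa [8] extended this to admissible levels and described its arrows. These arrows are abstract homomorphisms. To reach (1.1) one needs closed contours whose integrals are nonzero at the resonant exponents of the model. We know of no earlier proof that such contours exist for all arrows, and of no proof of (1.1) for general $\mathfrak g$ and $k$.

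Our first aim is to supply these contours. After the preliminaries of sect. 2, we obtain them in sect. 3 as Poincaré duals of square-integrable holomorphic forms. The use of square-integrability is borrowed from work of Ramadas, Looijenga and Belkale [9] on the Schechtman–Varchenko forms [10] of conformal blocks. The forms needed here are different: they are correlators between neighbouring extremal vectors of an integrable module whose highest weight is shifted by the affine Weyl vector. Together with [8], they give the BRST complex and its cohomology.

Our second aim is (1.1). In sect. 4 we prove, for all $\mathfrak g$ and all $k\ge1$, that

$$\oint_{\Gamma}(G^{\alpha_1})^{a_1}\cdots(G^{\alpha_n})^{a_n}\,G^{-\theta}(z)=\Big(\frac{g}{\sqrt{k+g}}\Big)^{h-2}\,\prod_{i=1}^n a_i!\ \ \hat T(z).\tag{1.2}$$

Here $h$ and $g$ are the Coxeter and dual Coxeter numbers, and the contour $\Gamma$ around $z$ does not depend on $k$. The proof needs no case analysis. We then deduce the exactness of the higher-spin currents.

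Sect. 5 contains concluding remarks, and the appendix evaluates a sum over trees needed for the constant.

## 2. Currents, Parafermions and Wakimoto Modules

This section fixes notation and states the representation-theoretic results that we take from the literature.

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$ have rank $n$, positive roots $\Delta_+$, Weyl vector $\rho$ and Weyl group $W$. We normalize $\theta^2=2$, so that $g=1+\rho\cdot\theta$ and $h=1+\sum a_i$. Root vectors satisfy $(e_\alpha,e_{-\alpha})=1$ and $[e_\alpha,e_\beta]=N_{\alpha,\beta}e_{\alpha+\beta}$, with real $N_{\alpha,\beta}=-N_{-\alpha,-\beta}$.

The corresponding currents are $e_\alpha(z)=\sum e_{\alpha,m}z^{-m-1}$, and $H(z)$ is the vector of Cartan currents. The loop algebras of $\mathfrak n$ and $\mathfrak n_-$ are $L\mathfrak n$ and $L\mathfrak n_-$. The integrable modules of level $k$ are $L_k(\Lambda)$, $\Lambda\in P_+^k$. The *grade* of a vector is its energy above the highest weight vector.

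### 2.1. The Models

For a positive integer $\kappa$, take free currents with $b_i(z)b_j(z')\sim\kappa\delta_{ij}/(z-z')^2$. Let $\pi_\mu$ be the Fock space with $b_0=\mu$, and put

$$V_\alpha(z)=\ :\!\exp\Big(-\frac1\kappa\int^z\alpha\cdot b\Big)\!:\ ,\qquad [b_m,V_\alpha(z)]=-\alpha\,z^mV_\alpha(z).\tag{2.1}$$

For the model we take $\kappa=g$ and remove the diagonal current $H+b$. Denoting its Fock spaces by $\pi'_\nu$, we write

$$L_k(\Lambda)\otimes\pi_\mu=\bigoplus_\nu\ \mathcal F^\Lambda_{\mu,\nu}\otimes\pi'_\nu .\tag{2.2}$$

On $\mathcal F^\Lambda_{\mu,\nu}$ there remain the level $k$ parafermions and the bosons $\varphi$ given by $i\alpha_+\partial\varphi=H/k-b/g$, where $\alpha_+^2=1/k+1/g$. These are the state spaces of [1]. The supercurrents, with cocycle factors included, and the $u(1)^n$ current are

$$G^\alpha=\frac{e_\alpha V_\alpha}{\sqrt{k+g}},\qquad J=\frac{gH-kb}{k+g}.\tag{2.3}$$

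By an NS field we mean an element of some $\mathcal F^\Lambda_{0,\nu}$. The chiral primary field $\Phi_\Lambda\in\mathcal F^\Lambda_{0,\Lambda}$ is the product of the two highest weight vectors.

The stress-energy tensor $T$ is the Sugawara tensor, plus that of $b$, minus that of $H+b$. Its twist $\hat T=T+\rho\cdot\partial J/g$ is therefore given by

$$(k+g)\hat T=\sum_{\alpha\in\Delta_+}:\!e_\alpha e_{-\alpha}\!:-\,H\cdot b+\frac k{2g}:\!b\cdot b\!:-\,\frac kg\,\rho\cdot\partial b .\tag{2.4}$$

With $h_\nu=\nu\cdot(\nu+2\rho)/2(k+g)$, we have on $\mathcal F^\Lambda_{\mu,\nu}$

$$\hat L_0=h_\Lambda-h_\nu+\frac{\mu\cdot(\mu+2\rho)}{2g}+\text{grade}.\tag{2.5}$$

The $G^{\alpha_i}$ are primary of weight one, and $G^{-\theta}\in\mathcal F^0_{\theta,0}$ has weight two.

### 2.2. Screening Integrals

Fix an integral weight $\mu$ and simple roots $\beta_1,\dots,\beta_N$, with repetitions allowed. Set

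$$X=\{t\in(\mathbb C^*)^N: t_a\ne t_b\},\qquad U(t)=\prod_{a<b}(t_a-t_b)^{\beta_a\cdot\beta_b/\kappa}\prod_a t_a^{-\mu\cdot\beta_a/\kappa}.\tag{2.6}$$

A function of $t$ is *symmetric* if it is invariant under permutations of variables that carry the same root. For $S\subset\{1,\dots,N\}$ put $\beta_S=\sum_{a\in S}\beta_a$. We shall use

$$\sum_{a<b,\ a,b\in S}\beta_a\cdot\beta_b=-y(\beta_S),\qquad y(\beta):=\rho\cdot\beta-\tfrac12\beta^2 .$$

A *contour* is a compact $N$-cycle $\Gamma$ in $X$ whose simplices carry branches of $U$. We write $\oint_\Gamma=(2\pi i)^{-N}\int_\Gamma dt$. For any smooth $L\mathfrak n$-module $E$ define

$$Q_\Gamma=\oint_\Gamma\ \prod_{a=1}^N e_{\beta_a}(t_a)V_{\beta_a}(t_a)\ :\ E\otimes\pi_\mu\longrightarrow E\otimes\pi_{\mu-\sum\beta_a}.\tag{2.7}$$

To make sense of this, note that $\prod_{a<b}(t_a-t_b)\prod_a e_{\beta_a}(t_a)$ is a formal series with coefficients in the enveloping algebra $\mathcal U(L\mathfrak n)$. On any vector its powers are bounded below, as are those of $:\!\prod V_{\beta_a}(t_a)\!:$. The integrand is the product of these two series with $U/\prod(t_a-t_b)$. By Stokes' theorem a homogeneous form integrates to zero unless it is scale invariant, so only finitely many terms contribute.

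It follows that $Q_\Gamma$ commutes with maps of $L\mathfrak n$-modules, and that it preserves the sum of the grade and $\mu\cdot(\mu+2\rho)/2\kappa$. In the model, $Q_\Gamma=(k+g)^{N/2}\oint_\Gamma G^{\beta_1}\cdots G^{\beta_N}$.

### 2.3. The Affine Weyl Group and the Wakimoto Resolution

Write an element of the affine Weyl group as $w=\tau_\gamma x$, where $x\in W$ and $\tau_\gamma$ is the translation by a vector $\gamma$ of the coroot lattice. Its semi-infinite length is $\tilde\ell(w)=\ell(x)-2\rho\cdot\gamma$. For any fixed $w$ and all $\gamma$ far inside the dominant chamber,

$$\ell(\tau_\gamma w)=2\rho\cdot\gamma-\tilde\ell(w).\tag{2.8}$$

We draw an *arrow* $w\to w'$ if $w'w^{-1}$ is a reflection and $\tilde\ell(w')=\tilde\ell(w)+1$. Equivalently, $\tau_\gamma w$ covers $\tau_\gamma w'$ in the Bruhat order for all such $\gamma$ (see [8], sect. 3).

Let $k'\ge0$ be an integer and $\lambda\in P_+^{k'}$. Put $\kappa=k'+g$ and $\xi=\lambda+\rho+\kappa\Lambda_0$. Define $\mu_w$ by letting $\mu_w+\rho$ be the finite part of $w\xi$. For an arrow, $\tau_\gamma(w'\xi-w\xi)$ is a positive multiple of a positive real root for all large $\gamma$. Hence

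$$w'\xi=w\xi+m(-\alpha+j\delta),\qquad m>0,\quad\alpha\in\Delta_+,\quad j\in\mathbb Z .\tag{2.9}$$

If $w=1$, then $j\le0$ and $\tilde\ell(w')=\ell(s_\alpha)-2j\rho\cdot\alpha^\vee$. So the only arrows leaving $1$ end at $s_1,\dots,s_n$. There is also an arrow $s_0\to1$, where $s_0=\tau_\theta s_\theta$.

The Wakimoto module of level $k'$ is $\mathcal W_\mu=\mathcal M\otimes\pi_\mu$, where $\mathcal M$ is the Fock space of bosonic ghosts $p_\alpha,q_\alpha$ $(\alpha\in\Delta_+)$ of weights $1,0$. We use three known facts.

**(W1)** [7, 11]. The subalgebra $L\mathfrak n$ acts on $\mathcal M$ alone. There is a second, commuting action of $L\mathfrak n$ on $\mathcal M$, generated by currents $e^R_{\alpha_i}=\pm p_{\alpha_i}+\sum_\alpha P_{i,\alpha}(q)\,p_\alpha$, where the polynomials $P_{i,\alpha}$ have no constant term. The commutator of any element of $\hat{\mathfrak g}$ with $e^R_{\alpha_i}(t)V_{\alpha_i}(t)$ is a total derivative in $t$. Hence, for $E=(\mathcal M,e^R)$, every $Q_\Gamma$ is a homomorphism of Wakimoto modules.

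**(W2)** [8], see also [7]. For each arrow, $\mathrm{Hom}_{\hat{\mathfrak g}}(\mathcal W_{\mu_w},\mathcal W_{\mu_{w'}})$ is one-dimensional. The spaces $\bigoplus_{\tilde\ell(w)=p}\mathcal W_{\mu_w}$, $p\in\mathbb Z$, form a complex whose differential is a sum of such homomorphisms over the arrows. Its cohomology is $L_{k'}(\lambda)$ in degree zero and vanishes in other degrees.

**(W3)** [12] and [8], sect. 2; this is applied to cosets in [13]. Let $E$ be $\mathbb C$ or $L_k(\Lambda)$. The semi-infinite cohomology of $L\mathfrak n$ with coefficients in $\mathcal M\otimes E$ is concentrated in degree zero. With the action induced by $e^R$, and the signs in (W1) suitably chosen, it is isomorphic to $E$. The isomorphism respects weights and grades.

## 3. The BRST Complex

We first give a general way of producing a contour on which some integral is nonzero. We then apply it to each arrow.

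### 3.1. Contours – Square-Integrable Forms

Put $r=N-1$, $M=\{t\in X:t_N=1\}$ and $du=dt_1\cdots dt_r$. Then $X=\mathbb C^*\times M$, and $M$ is the moduli space of the points $t_0=0,t_1,\dots,t_N,\infty$ on the sphere. Let $\bar M$ be its Deligne–Mumford compactification. The boundary $D$ has normal crossings. Its components $D_S$ are labelled by the subsets $S\subset\{0,\dots,N\}$ with $2\le|S|\le N$, and $D_S$ is reached when the points in $S$ collide.

A scale-invariant $N$-form on $X$, or the corresponding $r$-form on $M$, has *order* $s$ along $D_S$ if it behaves as $\varepsilon^s\,d\varepsilon/\varepsilon$ when the cluster has size $\varepsilon$. We write $H^\bullet(M,U^{\pm1})$ for the cohomology of forms that are $U^{\pm1}$ times single-valued ones.

Call a nonzero symmetric regular function $\chi$ on $X$ *admissible* if $U^{-1}\chi\,dt$ is scale invariant and has positive order along every $D_S$. Note the inverse power of $U$. In this case $U$ has integer degree, so it is single-valued along the orbits of $S^1\subset\mathbb C^*$.

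Given such a $\chi$, put $\eta=U^{-1}\chi\,du$. Choose a semialgebraic triangulation of $(\bar M,D)$ and define

$$\Gamma_\chi=S^1\times\Gamma'_\chi,\qquad \Gamma'_\chi=\sum_\sigma\Big(\int_\sigma\eta\Big)\,\sigma^* .\tag{3.1}$$

The sum runs over the $r$-simplices not contained in $D$. The dual cell $\sigma^*$ is a compact subset of $M$, and it carries the branch of $U$ used in computing its coefficient. For $N=1$ the contour is a multiple of the unit circle.

We check that (3.1) is a contour. The exponents of $U$ are rational, so $U$ is single-valued on a finite unramified cover $Y$ of $M$. Choose a smooth projective $\bar Y\supset Y$ with normal crossing boundary $Z$. Positivity of the orders means that $\eta$ is square-integrable, so it extends to a holomorphic form on $\bar Y$. In particular the integrals in (3.1) converge absolutely.

A holomorphic form of top degree restricts to zero on $Z$. Thus $\eta$ defines a class in $H^r(\bar Y,Z)=H^r_c(Y)$, and so a class $[\eta]_c\in H^r_c(M,U^{-1})$. The chain $\Gamma'_\chi$ is the cycle Poincaré dual to $[\eta]_c$. Its homology class does not depend on the triangulation.

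**Lemma (3.2).** *If $\chi$ is admissible, there is a symmetric Laurent polynomial $f$ with $\oint_{\Gamma_\chi}Uf\ne0$.*

**Proof.** This is clear for $N=1$, so let $N\ge2$.

(i) A nonzero holomorphic form on $\bar Y$ is nonzero in $H^r(Y)$ ([14], 3.2.13). Hence $[\eta]\ne0$ in $H^r(M,U^{-1})$. By Poincaré duality some $\zeta\in H^r_c(M,U)$ has nonzero cup product with $[\eta]$. The image $\bar\zeta\in H^r(M,U)$ of $\zeta$ has the same cup product with $[\eta]_c$. So $\int_{\Gamma'_\chi}\bar\zeta\ne0$.

(ii) We represent $\bar\zeta$ by a Laurent polynomial. Since $M$ is open in $\mathbb C^r$, it has trivial Picard group, so $\bar M$ has an ample divisor $A$ supported on $D$. After subtracting a multiple of the principal divisor of $\prod_{1\le a<b\le N}(t_a-t_b)$, we may assume that $A$ has a negative coefficient along each $D_{\{a,b\}}$ with $a,b\ge1$. Consider the complex

$$K=\big(\Omega^\bullet_{\bar M}(\log D)(mA),\ d+d\log U\wedge\big).$$

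It restricts to the twisted de Rham complex on $M$. So the map $H_c^r(M,U)\to H^r(M,U)$ factors through the hypercohomology $\mathbb H^r(\bar M,K)$.

For large $m$ the terms of $K$ have no higher cohomology, by Serre's vanishing theorem. Then $\bar\zeta$ is represented by $Uf\,du$, where $f\,du$ is a global section of $\Omega^r(\log D)(mA)$. This $f$ has no pole on the hypersurfaces $t_a=t_b$. It is therefore regular on $(\mathbb C^*)^r$, that is, a Laurent polynomial. We extend it homogeneously to $X$ so that $Uf\,dt$ is scale invariant.

(iii) Up to a fixed constant, $\oint_{\Gamma_\chi}Uf$ is the cup product on $X/\mathbb C^*$ of the classes defined by $Uf\,dt$ and $U^{-1}\chi\,dt$. A permutation of variables carrying the same root multiplies $U$ and $U^{-1}$ by inverse phases, multiplies both copies of $dt$ by the same sign, and fixes $\chi$. So the integral is unchanged when $f$ is permuted, and we may symmetrize $f$. $\square$

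### 3.2. Correlators of Extremal Vectors

The weight $\xi$ of sect. 2.3 is regular, dominant and integral of level $\kappa$. Let $L$ be the integrable module with highest weight $\xi$, and let $v_w\in L$ be an extremal vector of weight $w\xi$ and norm one.

Given an arrow $w\to w'$, take $\mu=\mu_w$ and choose the $\beta_a$ so that their sum is the weight $m\alpha$ of (2.9). Define

$$\chi_{w,w'}(t)=\big\langle v_{w'},\ e_{-\beta_1}(t_1)\cdots e_{-\beta_N}(t_N)\,v_w\big\rangle .\tag{3.3}$$

We need two properties of extremal vectors.

(a) The squared length of a weight of an integrable highest weight module is at most that of the highest weight, with equality only for extremal weights ([15], Prop. 11.4).

(b) If $v_{x'}\in\mathcal U(L\mathfrak n_-)v_x$ and $x'\neq x$, then $\tilde\ell(x')>\tilde\ell(x)$.

To see (b), apply $\tau_\gamma$ with $\gamma$ large and dominant. It turns the finitely many modes involved into positive root vectors. So $v_{\tau_\gamma x'}$ lies in the Demazure module generated by $v_{\tau_\gamma x}$. Since $\xi$ is regular, this implies $\tau_\gamma x'<\tau_\gamma x$ in the Bruhat order [16]. Now use (2.8).

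**Lemma (3.4).** *For every arrow, $\chi_{w,w'}$ is admissible.*

**Proof.** By locality, $\chi=\chi_{w,w'}$ is a symmetric regular function on $X$ and does not depend on the order of the currents. By (2.9), $v_{w'}$ is a multiple of $(e_{-\alpha,j})^mv_w$. The modes of the simple root currents generate $L\mathfrak n_-$, so $\chi\ne0$. It remains to compute the degree and the orders of $U^{-1}\chi\,dt$.

(i) *Points approaching the origin.* Let $S\subset\{1,\dots,N\}$ be nonempty, and scale the $t_a$, $a\in S$, by $\varepsilon$. Decompose $\prod_{a\in S}e_{-\beta_a}(t_a)v_w$ into components of weight $\xi'=w\xi-\beta_S-j\delta$. Such a component is homogeneous of degree $j-|S|$ in these variables. It contributes to $U^{-1}\chi\,dt$ in order at least

$$j+\frac{y(\beta_S)+\mu_w\cdot\beta_S}{\kappa}=\frac{|\xi|^2-|\xi'|^2}{2\kappa}.\tag{3.5}$$

If $S$ contains all the points, only $\xi'=w'\xi$ occurs, and this proves scale invariance.

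If $S$ is proper, (3.5) is nonnegative by (a). A contribution of order zero would require an extremal vector $v_x$, with $x\ne w,w'$, such that $v_x\in\mathcal U(L\mathfrak n_-)v_w$ and $v_{w'}\in\mathcal U(L\mathfrak n_-)v_x$. By (b) this gives $\tilde\ell(w)<\tilde\ell(x)<\tilde\ell(w)+1$, which is impossible.

(ii) *Points colliding away from the origin.* Let $S\subset\{1,\dots,N\}$ with $|S|\ge2$. Put $\beta=\beta_S$, and let $z$ be one of the colliding points. The product of the colliding currents is the vertex operator at $z$ of

$$\prod_{a\in S}e_{-\beta_a}(t_a-z)|0\rangle$$

in the vacuum module $L_\kappa(0)$. The component of grade $j\ge1$ is homogeneous of degree $j-|S|$ in the differences. It contributes in order at least

$$s=j-1+\frac{\rho\cdot\beta-\beta^2/2}{\kappa}.\tag{3.6}$$

Suppose this component is nonzero. Then (a) gives $j\ge\beta^2/2\kappa$, so $s>0$ if $\rho\cdot\beta>\kappa$.

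Now let $\rho\cdot\beta\le\kappa$. By the Poincaré–Birkhoff–Witt theorem, $\beta=\gamma_1+\dots+\gamma_l$ with positive roots $\gamma_i$ and $l\le j$. Every positive root satisfies $\gamma^2\le2\rho\cdot\gamma$, with equality only if it is simple. So

$$\beta^2\le l\sum_i\gamma_i^2\le2j\,\rho\cdot\beta,\qquad\text{and hence}\qquad s\ge(j-1)\Big(1-\frac{\rho\cdot\beta}{\kappa}\Big)\ge0 .\tag{3.7}$$

If $s=0$, then $l=j$ and all the $\gamma$'s equal one simple root $\alpha_i$. Thus $j=|S|\ge2$, which forces $\rho\cdot\beta=\kappa$, that is, $\beta=\kappa\alpha_i^\vee$.

(iii) *The remaining term.* The only possible term of order zero comes from $e_{-\alpha_i}(z)^j$ with $j=2\kappa/\alpha_i^2$. This $j$ is the level of the $\widehat{sl}_2$ subalgebra attached to $\alpha_i$. By the identity of Lepowsky and Primc [17], this power of the current is a multiple of $:\!\exp(-\int^z\alpha_i^\vee\cdot H)\!:$, whose zero-mode part contains the translation $\tau_{-\alpha_i^\vee}$.

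Put this operator next to $v_w$, and move its negative Cartan modes to the far left. Passing the other currents produces only scalar factors, and the positive Cartan modes kill extremal vectors by (a). So the term is a multiple of

$$\Big\langle v_{w'},\prod_{a\notin S}e_{-\beta_a}(t_a)\,v_x\Big\rangle,\qquad x=\tau_{-\alpha_i^\vee}w .$$

Since $\tilde\ell(x)=\tilde\ell(w)+2>\tilde\ell(w')$, it vanishes by (b). $\square$

We denote by $\Gamma_{w,w'}$ the contour (3.1) of $\chi_{w,w'}$, and by $Q_{w,w'}$ the corresponding operator (2.7).

### 3.3. The Complex and its Cohomology

**Theorem (3.8).** *Let $\mathfrak g$ be simple, $k'\ge0$ an integer and $\lambda\in P_+^{k'}$. For every arrow, $Q_{w,w'}:\mathcal W_{\mu_w}\to\mathcal W_{\mu_{w'}}$ is nonzero. Consequently the differential of the Wakimoto resolution of $L_{k'}(\lambda)$ is $\sum_{w\to w'}c_{w,w'}Q_{w,w'}$ for some constants $c_{w,w'}$.*

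**Proof.** Consider the coefficient of $\prod_a p_{\beta_a,-1}|0\rangle$ in $\prod_a e^R_{\beta_a}(t_a)|0\rangle$. Each current is linear in $p$, so no contraction can contribute to it. Therefore no term containing $q$ contributes either, and the coefficient is a nonzero constant.

The vacuum matrix element of $\prod_aV_{\beta_a}(t_a)$ is $U$. By (2.1), the span of all its matrix elements is stable under multiplication by the power sums $\sum_{a:\beta_a=\alpha_i}t_a^m$, $m\in\mathbb Z$. These generate the symmetric Laurent polynomials.

So $\oint Uf$ is a linear combination of matrix elements of $Q_{w,w'}$ for every symmetric Laurent polynomial $f$. Lemmas (3.2) and (3.4) give $Q_{w,w'}\ne0$. The second statement follows from (W1) and (W2). $\square$

From now on $k'=0$ and $\lambda=0$, so that $\kappa=g$. The contours and the constants $c_{w,w'}$ then depend only on $\mathfrak g$. For $\Lambda,\nu\in P_+^k$ define

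$$\mathcal C^p_{\Lambda,\nu}=\bigoplus_{\tilde\ell(w)=p}\mathcal F^\Lambda_{\mu_w,\nu},\qquad d=\sum_{w\to w'}c_{w,w'}\,Q_{w,w'} .\tag{3.9}$$

Here each $Q_{w,w'}$ is an integral of the supercurrents $G^{\alpha_i}$ and commutes with $\hat L_0$. We have $\mu_{s_0}=\theta$ and $\mu_{s_i}=-\alpha_i$, so the arrows $s_0\to1\to s_i$ form the part of the diagram drawn in [1].

**Theorem (3.10).** *For every simple $\mathfrak g$ and every $k\ge1$ we have $d^2=0$, and*

$$H^p(\mathcal C_{\Lambda,\nu})=\begin{cases}\mathbb C\,\Phi_\Lambda,&p=0\text{ and }\nu=\Lambda,\\ 0,&\text{otherwise.}\end{cases}$$

**Proof.** Tensor the Wakimoto resolution of $L_0(0)=\mathbb C$ with $L_k(\Lambda)$, and form the semi-infinite cochains of $L\mathfrak n$. This is a double complex. Each joint eigenspace of $\mathfrak h$ and the total $L_0$ is finite-dimensional, because $\mu_w\cdot(\mu_w+2\rho)$ tends to infinity with $w$. So both spectral sequences converge.

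Taking the Wakimoto differential first gives $H^{\frac\infty2+\bullet}(L\mathfrak n,L_k(\Lambda))$. Taking the semi-infinite differential first gives $\bigoplus_wL_k(\Lambda)\otimes\pi_{\mu_w}$, by (W3). The induced differential is $d$, by Theorem (3.8) and because (2.7) commutes with maps of $L\mathfrak n$-modules. Thus $d^2=0$, and by (2.2)

$$H^p(\mathcal C_{\Lambda,\nu})\otimes\pi'_\nu\ \cong\ \text{the weight }\nu\text{ part of }H^{\frac\infty2+p}(L\mathfrak n,L_k(\Lambda))$$

as graded spaces.

The right side is known [7], and follows from (W2) at level $k$ and (W3) with $E=\mathbb C$. It contains one Fock space of $n$ bosons for each $x$ with $\tilde\ell(x)=p$. The weight $\nu$ of that Fock space is such that $\nu+\rho$ is the finite part of $x(\Lambda+\rho+(k+g)\Lambda_0)$. This $\nu$ lies in $P_+^k$ only for $x=1$, and then $\nu=\Lambda$. Comparing characters gives the stated dimensions.

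Finally, $\oint G^{\alpha_i}\Phi_\Lambda=0$ for all $i$, so $\Phi_\Lambda$ is closed. To see that it is not exact, write $w\xi=\xi+\mu_w-m_w\delta$. Then $m_w$ is a nonnegative integer, and it vanishes only for $w\in W$. The equality $|w\xi|^2=|\xi|^2$ gives

$$m_w=\frac{\mu_w\cdot(\mu_w+2\rho)}{2g},\qquad\text{so that}\qquad \hat L_0=m_w+\text{grade}\quad\text{on }\mathcal F^\Lambda_{\mu_w,\Lambda}.\tag{3.11}$$

No element of $W$ has $\tilde\ell=-1$. So $\mathcal C^{-1}_{\Lambda,\Lambda}$ has no vector of weight zero, while $\Phi_\Lambda$ has weight zero. $\square$

## 4. Topological Conformal Field Theory

### 4.1. Exactness of the Stress-Energy Tensor – All Algebras and Levels

Consider the arrow $s_0\to1$. Here $\mu=\theta$ and $N=h-1$, and the list $\beta_1,\dots,\beta_N$ contains each $\alpha_i$ exactly $a_i$ times. We take $v_{s_0}=e_{\theta,-1}v_1$, which has norm $g-\rho\cdot\theta=1$. Write $\chi$, $\Gamma$ and $Q$ for the function, contour and operator of this arrow.

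**Theorem (4.1).** *For every simple $\mathfrak g$ and every $k\ge1$, formula (1.2) holds with $\Gamma$ suitably oriented. Any other contour gives a multiple of $\hat T$, possibly zero. After an overall rescaling of $d$,*

$$dG^{-\theta}=QG^{-\theta}=C\,\hat T,\qquad C=\sqrt{k+g}\ g^{h-2}\prod_ia_i!\,.$$

We prepare two lemmas. The first shows that the complex is very small in weight two.

**Lemma (4.2).** *Let $w\notin W$. The weight two subspace of $\mathcal F^0_{\mu_w,0}$ is $\mathbb C\,G^{-\theta}$ if $w=s_0$, and zero otherwise.*

**Proof.** We have $m_w\ge1$. The $L_k(0)$ factor of a vector in this space has $\mathfrak h$-weight $-\mu_w\ne0$, so its grade is at least one. By (3.11), weight two requires $m_w=1$ and grade one. Then $\mu_w$ is a root with $\mu_w^2/2+\rho\cdot\mu_w=g$. Among the roots, the left side attains its maximum $g$ only at $\theta$. So $w=s_0$, and the vector is a multiple of $e_{-\theta,-1}|0\rangle\otimes|\theta\rangle$. $\square$

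The second lemma evaluates one matrix element. Let $\omega(t)$ be the coefficient of $e_{\theta,-1}|0\rangle$ in $e_{\beta_1}(t_1)\cdots e_{\beta_N}(t_N)|0\rangle$. It does not depend on the level.

**Lemma (4.3).** $\displaystyle\oint_\Gamma U\omega=\pm\,g^{h-2}\prod_ia_i!$.

**Proof.** For $N=1$ the integral is $\oint t^{-1}=1$. Let $N\ge2$.

(i) *Poles.* The forms $\omega\,du$ and $\chi\,du$ on $M$ correspond to the scale-invariant forms $t_N^{-1}\omega\,dt$ and $t_N\chi\,dt$. We count their orders as in Lemma (3.4), now without the factor $U^{-1}$.

Along $D_S$ with $0\notin S$, a component of grade $j$ has order $j-1\ge0$ in both forms.

Next consider $D_{S\cup\{0\}}$, where $S\subset\{1,\dots,N\}$ is nonempty and proper. The form $\omega\,dt$ has order at least one, because $\prod_{a\in S}e_{\beta_a}(t_a)|0\rangle$ has grade at least one. The form $\chi\,dt$ has order at least zero. Indeed, the finite weight $\rho+\theta-\beta_S$ does not occur in $L$ at grade zero, and $v_{s_0}$ has grade one. Including the factors $t_N^{\mp1}$, the two orders are at least $(1,0)$ if $N\notin S$, and at least $(0,1)$ if $N\in S$.

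So both forms are logarithmic, and they have no common pole along a divisor involving $t_0$.

(ii) *Residues.* The points where $r$ divisors $D_S$ with $0\notin S$ meet correspond to the rooted binary trees $\mathcal T$ with leaves $1,\dots,N$. The sets $S$ are the sets of leaves below the $r$ internal vertices. Let $c_{\mathcal T}e_\theta$ be the iterated commutator of the $e_{\beta_a}$ prescribed by $\mathcal T$.

A residue at $t_a=t_b$ replaces two currents by their commutator. So the iterated residue of $\omega\,du$ is $\pm c_{\mathcal T}$. That of $\chi\,du$ is $\pm(-1)^rc_{\mathcal T}$ with the same sign $\pm$, because $N_{-\alpha,-\beta}=-N_{\alpha,\beta}$ and $\langle v_1,e_{-\theta}(1)v_{s_0}\rangle=1$.

The exponent of $U$ along such a $D_S$ is $s_S=-y(\beta_S)/g$. If $c_{\mathcal T}\ne0$, every $\beta_S$ in the tree is a non-simple positive root, and so $y(\beta_S)>0$.

(iii) *The pairing.* We use Matsumoto's formula [18]; for $\bar M$ see [19], Theorem 2.1. Suppose that none of the exponents $s_S$ along the boundary is an integer, so that compactly supported and ordinary cohomology agree. Then for logarithmic $r$-forms $\phi,\phi'$, the cup product of $U\phi$ and $U^{-1}\phi'$ is

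$$\pm(2\pi i)^r\sum_P\frac{\mathrm{Res}_P\,\phi\ \,\mathrm{Res}_P\,\phi'}{\prod_{D_S\ni P}s_S}.\tag{4.4}$$

Here $P$ runs over the $r$-fold intersections of boundary divisors, and the sign depends only on $r$.

Some of our exponents may be integers, so we deform them. Choose an invertible regular function $R$ on $M$ with a zero or a pole along every $D_S$; a generic product of integer powers of the $t_a$ and $t_a-t_b$ will do. Replace $U$ by $UR^\varepsilon$. For small rational $\varepsilon>0$ no exponent is an integer, and $R^{-\varepsilon}\eta$ still has positive orders. So (3.1) defines a cycle $\Gamma'_\varepsilon$, and (4.4) computes $\int_{\Gamma'_\varepsilon}UR^\varepsilon\omega\,du$.

The cells of $\Gamma'_\varepsilon$ do not move. Their coefficients are continuous at $\varepsilon=0$ by dominated convergence, since $|R|^{-\varepsilon}\le1+|R|^{-\varepsilon_0}$ for $0\le\varepsilon\le\varepsilon_0$. By (i) and (ii), the nonzero terms of (4.4) have denominators that stay away from zero. Letting $\varepsilon\to0$, we get

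$$\oint_\Gamma U\omega=\pm\,g^{\,r}\sum_{\mathcal T:\ c_{\mathcal T}\ne0}\ \frac{c_{\mathcal T}^2}{\prod_{S\in\mathcal T}y(\beta_S)} .$$

The sum equals $\prod a_i!$ by (A.2), and $r=h-2$. $\square$

We orient $\Gamma$ so that the sign in Lemma (4.3) is positive.

**Proof of Theorem (4.1).** The $G^{\alpha_i}$ are primary of weight one, so $d\hat T=0$. By Theorem (3.10) with $\Lambda=\nu=0$, we have $\hat T=du$ for some $u\in\mathcal C^{-1}_{0,0}$ of weight two. The only element of $W$ with $\tilde\ell\le0$ is the identity. So Lemma (4.2) shows that $u$ is a multiple of $G^{-\theta}$, and also that $dG^{-\theta}$ has no component other than $c_{s_0,1}QG^{-\theta}$.

Thus $c_{s_0,1}\ne0$, and we rescale $d$ to make it $1$. We have shown that

$$Q\big(e_{-\theta,-1}|0\rangle\otimes|\theta\rangle\big)=I_k\,(k+g)\hat T\tag{4.5}$$

for some $I_k\ne0$.

To find $I_k$, first let $k\ge2$. The null vectors of the universal vacuum module start at grade $k+1$, so the ordered monomials of grade two are linearly independent. We compare the coefficients of $e_{-\theta,-1}e_{\theta,-1}|0\rangle$ in (4.5). On the right it is $I_k$, by (2.4).

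On the left, move $e_{-\theta,-1}$ past the currents $e_{\beta_a}(t_a)$. The commutator terms no longer contain $e_{-\theta}$, and further commutators with $\mathfrak n$ cannot recreate it. So the coefficient is $\oint_\Gamma U\omega$, and Lemma (4.3) gives $I_k=g^{h-2}\prod a_i!$.

With this constant, both sides of (4.5) can be expanded in the ordered monomials of the universal vacuum module, and the coefficients are polynomials in $k$. They agree for all $k\ge2$, hence also for $k=1$. Restoring the factors in (2.3) gives (1.2) and the value of $C$.

Any other contour defines a homomorphism $\mathcal W_\theta\to\mathcal W_0$, which by (W2) is a multiple of $Q$. By (W3) the same proportionality holds in the model. $\square$

For $su(2)$, formula (1.2) reduces to the familiar relation $\oint G^+G^-=\hat T$.

### 4.2. Physical Observables and Higher-Spin Currents

By Theorem (3.10), every closed field of nonzero weight is exact. For NS fields the primitive can be written down. Use the twisted moding $G^{-\theta}(z)=\sum_mG_mz^{-m-2}$.

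**Theorem (4.6).** *Let $v\in\mathcal F^\Lambda_{0,\nu}$ satisfy $\oint G^{\alpha_i}v=0$ for all $i$. Then*

$$d(G_mv)=Q(G_mv)=C\,\hat L_mv\qquad(m\in\mathbb Z).$$

*In particular, if $\hat L_0v=sv$ with $s\ne0$, then $v=(Cs)^{-1}Q(G_0v)$.*

**Proof.** Let $s_0\to w'$ be any arrow, with contour $\Gamma_1$ and operator $Q_1$. We claim that

$$Q_1\big(G^{-\theta}(z)v\big)=(Q_1G^{-\theta})(z)\,v .\tag{4.7}$$

Fix $z\neq0$. A matrix element of $\prod_aG^{\beta_a}(t_a)\,G^{-\theta}(z)v$ equals $U(t_1-z,\dots,t_N-z)$ times a rational function. On the translate $z+X$ this rational function has poles only along $t_a=0$. The left side of (4.7) is the integral over $z+\varrho\Gamma_1$ with $\varrho>0$ large. The right side is the same integral with $\varrho$ small.

These two cycles are homologous in $z+X$. There the hypersurfaces $t_a=0$ are smooth and mutually disjoint. By Leray's exact sequence, the two cycles differ in the complement of these hypersurfaces by a sum of tubes. Each tube is a compact cycle in some $\{t_a=0\}$ times a small circle in $t_a$. Integration over the circle produces $\oint G^{\beta_a}v=0$. This proves (4.7).

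By Lemma (4.2), $Q_1G^{-\theta}=0$ unless $w'=1$. For $w'=1$ it equals $C\hat T$. $\square$

Taking $v=\Phi_\Lambda$ and $m=-1$ gives the descent equation $d(G_{-1}\Phi_\Lambda)=C\,\partial\Phi_\Lambda$. So the integrated one-form observables of [1] are closed in the full complex.

Taking $\Lambda=\nu=0$ shows that every current of positive spin that commutes with the charges $\oint G^{\alpha_i}$ is exact, with the same contour as $\hat T$.

For simply-laced $\mathfrak g$ and $k=1$, the $G^{\alpha_i}$ are the screening currents of the $\mathcal W$ algebra of $\mathfrak g$ at $c=0$, and $\mathcal F^0_{\theta,0}$ is the Fock space generated from $G^{-\theta}$ by $J$. Hence each generator of spin $s$ has the form

$$\mathcal W^{(s)}(z)=\oint_\Gamma(G^{\alpha_1})^{a_1}\cdots(G^{\alpha_n})^{a_n}:\!P_{s-2}(J)\,G^{-\theta}\!:(z),$$

where $P_{s-2}$ is a differential polynomial of weight $s-2$. The case $\mathfrak g=su(3)$, $s=3$ is the example computed in [1]. A different topological interpretation of $\mathcal W$ algebras at $c=0$, through $N=2$ coset models, was given by Lerche [20].

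## 5. Concluding Remarks

We have constructed the BRST complex of the twisted higher-rank supersymmetric model for all simple Lie algebras and all levels. Its cohomology is spanned by the chiral primary fields, and the stress-energy tensor and all closed higher-spin currents are exact. Since (4.5) is polynomial in $k$, it also holds in the universal affine vertex algebra at every complex level.

We have not computed the constants $c_{w,w'}$. Their existence comes from (W2), and the formulas of sect. 4 do not depend on them. Nor have we compared our contours with the quantum group contours of [5]. By (W2), any closed contour attached to an arrow gives a multiple of our operator, but we have not shown that this multiple is nonzero for theirs.

A further suggestion of [1] is that the screened three-point functions of the $\Phi_\Lambda$ equal the fusion coefficients of the WZW model. It involves a second family of screening currents and is not addressed here.

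## Appendix. A Sum over Trees

We first show that every positive root $\beta$ satisfies

$$\sum_{\beta'+\beta''=\beta}N_{\beta',\beta''}^2=2y(\beta),\tag{A.1}$$

where the sum is over ordered pairs of positive roots. This is a special case of Kostant's formula for the Laplacian of $\mathfrak n$ [21], and it has a short direct proof.

Apply $\mathrm{ad}\,\beta=[\mathrm{ad}\,e_\beta,\mathrm{ad}\,e_{-\beta}]$ to $e_\gamma$. For $\gamma\in\Delta_+\setminus\{\beta\}$ this gives $\beta\cdot\gamma=N_{-\beta,\gamma}^2-N_{\beta,\gamma}^2$. Sum over these $\gamma$. The left side becomes $2\rho\cdot\beta-\beta^2$.

On the right, $N_{-\beta,\gamma+\beta}^2=N_{\beta,\gamma}^2$, so the terms $N^2_{-\beta,\gamma}$ with $\gamma-\beta\in\Delta_+$ cancel all the negative terms. The remaining terms have $\beta-\gamma\in\Delta_+$, and for them $N_{-\beta,\gamma}^2=N_{\gamma,\beta-\gamma}^2$. This proves (A.1).

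Now let $S$ be a set of leaves for which $\beta_S=\sum m_i\alpha_i$ is a root. For a rooted binary tree $\mathcal T$ on $S$, write its iterated commutator as $c_{\mathcal T}e_{\beta_S}$. The two branches at a vertex are unordered, so $c_{\mathcal T}$ is defined up to sign. We claim that

$$B(S):=\sum_{\mathcal T:\ c_{\mathcal T}\ne0}\ \frac{c_{\mathcal T}^2}{\prod_{S'\in\mathcal T}y(\beta_{S'})}=\prod_im_i!\,,\tag{A.2}$$

where $S'$ runs over the internal vertices, including the top one.

This is trivial for one leaf. In general, cutting the tree at its top vertex gives

$$y(\beta_S)\,B(S)=\frac12\sum_{S=S'\sqcup S''}N^2_{\beta_{S'},\beta_{S''}}\,B(S')\,B(S''),$$

summed over ordered splittings for which $\beta_{S'}$ and $\beta_{S''}$ are roots. A given pair $\beta'=\sum m_i'\alpha_i$, $\beta''=\sum m_i''\alpha_i$ arises from $\prod_i\binom{m_i}{m_i'}$ splittings. By induction each of them has $B(S')B(S'')=\prod_im_i'!\,m_i''!$. The right side is therefore $\frac12\prod_im_i!\,\sum N^2_{\beta',\beta''}$, and (A.1) gives (A.2).
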